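\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\top}
\newcommand{\hR}{\widehat R}
\newcommand{\hb}{\hat\beta}
\newcommand{\id}{{\rm id}}
\newcommand{\cI}{\mathcal I}

\title{\large\bf Mendelian Randomization with Correlated Weak and Invalid Instruments without a Supplemental Sample or a Consistent LD Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The debiased estimating equation method (DEEM) of Wang, Zhang and Lin gives asymptotically normal causal effect estimates from the summary statistics of $q$ correlated weak instruments. Its theory requires a third sample to select the instruments, total instrument strength of order at least $q$, matrices derived from linkage disequilibrium (LD) estimated with error $o(q^{-1/2})$, and identically distributed direct effects. We remove these four requirements by an estimating equation in which the LD matrix enters through a single trace. With valid instruments, selection and weighting may use the exposure and outcome data themselves, and the estimator has the variance it would have if the same weights had been fixed in advance. The reference panel need not grow with the number of instruments at any particular rate. For the linear weights of DEEM, strength of larger order than $\sqrt q$ suffices. Under local LD, the same equation handles mean-zero direct effects with unequal unknown distributions, and unknown sample overlap. For identically distributed LD blocks with direct effects, ensembles of these equations approach the semiparametric efficiency bound, and we determine exactly when unknown overlap makes that bound infinite.
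\end{abstract}

\noindent{\it Keywords:} Linkage disequilibrium, Pleiotropy, Semiparametric efficiency, Weak instrumental variables, Winner's curse.

\section{Introduction}
Mendelian randomization (MR) estimates the effect of an exposure on an outcome by using single nucleotide polymorphisms (SNPs) as instruments. Most analyses see only the marginal associations published by genome-wide association studies (GWAS). These associations are individually weak and are correlated through linkage disequilibrium (LD), which must be estimated from a small reference panel. Some SNPs also affect the outcome directly. Choosing the promising SNPs from the exposure GWAS adds a selection bias, the winner's curse.

Wang, Zhang and Lin (2024), hereafter WZL, treat these problems together with their debiased estimating equation method (DEEM). They prove asymptotic normality for valid instruments and extend it to direct effects and to one-sample designs. Let $n$ be the GWAS sample size and $\gamma$ the exposure associations of the $q$ selected SNPs. Their results have four main restrictions.
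\begin{enumerate}
\item[(a)] SNPs are selected in an independent supplemental GWAS, which is also needed to estimate the sample overlap.
\item[(b)] The instrument strength satisfies $n\|\gamma\|^2\ge cq$.
\item[(c)] The working matrices have relative error $o_P(q^{-1/2})$. WZL verify this for a panel of size $m\gg q\,d_{\max}$, where $d_{\max}$ is the size of the largest LD block.
\item[(d)] The direct effects are independent and identically distributed (i.i.d.).
\end{enumerate}
WZL pose selection without a supplemental sample and the removal of (d) as open problems. They also leave open the best choice of weights.

Other work addresses parts of this list. For independent SNPs, Zhao et al.\ (2020) and Ye, Shao and Kang (2021) need only $n\|\gamma\|^2\gg\sqrt q$; see also Tse (2026). Ma, Wang and Wu (2023) remove the winner's curse by randomized selection and Rao--Blackwellization. Liu et al.\ (2026) weaken their conditions and allow an overlap that is treated as known. Both papers threshold independent SNPs. WZL note two obstacles to extending this approach to correlated SNPs: it needs an accurate covariance matrix and an explicit description of the selection event. Forde (2024) simulates a sample split from the summary statistics, which also requires their covariance. Mo and Zhao (2026) allow local LD in a bi-directional model that uses no selection.

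We propose a trace-corrected estimating equation (EE) that avoids both obstacles, and we prove four results about it.

First, with valid instruments it gives an asymptotically normal estimator without (a), (b) or (c) (Theorem~\ref{th:main}). The weights may come from any selection algorithm, averaged over small random perturbations of its input. They are trained on all the data, and the variance contains no extra term for selection. With the weights of DEEM we recover its variance under weaker rate conditions. For a fixed set of SNPs, pooling the supplemental sample gives a strictly smaller variance whenever the effect is nonzero (Proposition~\ref{pr:deem}).

Second, under local LD we remove (d) as well (Theorem~\ref{th:p}). For blocks of bounded size, the panel size may stay fixed. Third, we allow unknown overlap without a supplemental sample (Theorem~\ref{th:os}). Fourth, for i.i.d.\ blocks with direct effects we show that no regular estimator improves on the limit of our ensembles, even if it knows the LD matrix (Theorem~\ref{th:eff}).

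Several ingredients are classical. The trace comes from the identity of Stein (1981), and the EE is a corrected score in the sense of Stefanski (1989) and Nakamura (1990). Averaging a randomized selection follows Ma, Wang and Wu (2023). Computing weights from a statistic that is independent of the residual is the idea behind the test of Kleibergen (2002) and the conditional score of Zhao et al.\ (2019). Our perturbed pilot estimator is a version of Le Cam's discretization device (van der Vaart, 1998, Section 5.7). The new point is that these ideas can be combined so that only scalar linear functionals of the LD matrix have to be estimated.

Section~\ref{s:method} treats valid instruments in two samples. Section~\ref{s:ext} covers direct effects, overlap and efficiency, and Section~\ref{s:disc} discusses limitations. The proofs are in the Appendix.

\section{The Trace-Corrected Estimating Equation Method}\label{s:method}
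\subsection{Set-up}\label{s:setup}
Let the exposure $X$, the outcome $Y$ and the $d$ genotypes $G$ be standardized. Let $R$ be the LD matrix of $G$, which may be singular, and put $\gamma={\rm cov}(G,X)$. If the causal effect is $\beta_X$ and the instruments are valid, two independent GWAS give
\[
\widehat\gamma\sim N(\gamma,R/n),\qquad \widehat\Gamma\sim N(\beta_X\gamma,R/n_o).
\]
This is the normal model of WZL with the covariance structure assumed in their appendix. We treat the variances used for standardization as known. In terms of the $z$-scores $x=\sqrt n\,\widehat\gamma$ and $y=\sqrt{n_o}\,\widehat\Gamma$,
\begin{equation}\label{e:model}
x\sim N(\mu,R),\quad y\sim N(\beta\mu,R),\qquad \mu=\sqrt n\,\gamma,\quad \beta=\sqrt{n_o/n}\,\beta_X .
\end{equation}
We estimate $\beta$. All quantities may change as $n\to\infty$, and $\beta$ is bounded. There is no restriction on $d$.

A panel of $m$ individuals provides a positive semidefinite estimate $\hR$ that is independent of $(x,y)$. The weights may also use auxiliary data independent of $(x,y,\hR)$, such as a second part of the panel or a supplemental GWAS. We condition on the auxiliary data throughout.

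For a vector $a$ and a matrix $A$, write
\[
\|a\|_R^2=a^\T Ra,\qquad \|A\|_R=\|R^{1/2}AR^{1/2}\|_{\rm F}.
\]
Let $\delta_p(\hR)$ be the smallest number such that, for all nonrandom $A$,
\[
\big[E|\tr\{(\hR-R)A\}|^p\big]^{1/p}\le\delta_p(\hR)\,\|A\|_R .
\]
This measures the error of one linear functional at a time. It can be small when $\hR$ is far from $R$ in spectral norm.

\begin{lemma}\label{l:panel}
(i) If $\hR$ is the sample covariance of $m\ge2$ independent $N(0,R)$ vectors, then $\delta_2^2(\hR)\le2/(m-1)$ for every $R$ and $d$.

(ii) Divide $G$ into blocks $G_k$ of size at most $d_{\max}$, with LD matrices $R_k$, and suppose $E(a^\T G_k)^8\le C\|a\|_{R_k}^8$ for all $a$. Then the sample covariances $\hR_k$ of $m\ge2$ independent individuals satisfy $\delta_4(\hR_k)\le C'(d_{\max}/m)^{1/2}$. If the blocks are independent, the same bound holds for $\delta_2(\hR)$ with $\hR={\rm diag}(\hR_k)$.
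\end{lemma}

\subsection{The Trace-Corrected Estimating Equation}\label{s:ee}
A \emph{weight rule} is a map $h:\mathbb R^d\to\mathbb R^d$ from $z$-scores to SNP weights that is locally Lipschitz, with a Lipschitz constant of at most polynomial growth. Its Jacobian is $\nabla h$. Linear weights, soft thresholding and the elastic net are weight rules.

Selection algorithms such as clumping and hard thresholding are discontinuous. However, any measurable map $a$ of polynomial growth becomes a weight rule after smoothing:
\begin{equation}\label{e:smooth}
h(z)=E\,a(z+Z),\qquad \nabla h(z)=E\{a(z+Z)Z^\T\}W^{-1},\qquad Z\sim N(0,W).
\end{equation}
The positive definite matrix $W$ is chosen by the user and need not estimate a multiple of $R$. Both expectations involve only runs of the algorithm, so the selection event never has to be described.

The in-sample quantity $h(z)^\T z$ is biased for $h(z)^\T Ez$. This bias is the source of both the weak instrument problem and the winner's curse. One trace removes it.

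\begin{proposition}\label{pr:stein}
Let $z$ be normal with covariance $R$ and independent of $\hR$. Put
\[
\zeta=h(z)^\T(z-Ez)-\tr\{\hR\,\nabla h(z)\},\qquad H=\|h(z)\|_R^2+\|\nabla h(z)\|_R^2 .
\]
Then $E\zeta^2\le\{1+\delta_2(\hR)\}^2EH$ and $E\zeta^4\le C\{1+\delta_4(\hR)\}^4EH^2$ for an absolute constant $C$. If $E\hR=R$, then $E\zeta=0$. For the rule \eqref{e:smooth} with $W\succeq\epsilon R$ and $0<\epsilon\le1$, we have $EH\le\epsilon^{-1}E\|a(z+Z)\|_R^2$.
\end{proposition}

The outcome GWAS also carries information about $\mu$. For a trial value $b$, define
\[
z_b=\frac{x+by}{\sqrt{1+b^2}}\sim N(c_b\mu,R),\qquad c_b=\frac{1+b\beta}{\sqrt{1+b^2}},
\]
and put $h_b=h(z_b)$ and $t_b=\tr\{\hR\,\nabla h(z_b)\}$. The covariance of $y-\beta x$ and $z_b$ is $(b-\beta)R/\sqrt{1+b^2}$. This leads to the EE
\begin{equation}\label{e:ee}
h_b^\T(y-\beta x)-\frac{b-\beta}{\sqrt{1+b^2}}\,t_b=0,
\end{equation}
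which is linear in $\beta$. Its solution is
\[
\hb(b)=\frac{h_b^\T y-b\,t_b/\sqrt{1+b^2}}{D_b},\qquad D_b=h_b^\T x-\frac{t_b}{\sqrt{1+b^2}} .
\]

\subsection{The Estimator and Its Asymptotic Normality}\label{s:an}
For a general rule the error $\zeta$ is not approximately normal. In \eqref{e:ee} it is multiplied by $b-\beta$, and the remaining error is exactly normal given $z_b$. We therefore want a value of $b$ that is close to $\beta$ and nearly independent of the data. Choose a small $\Delta>0$, draw $\xi$ uniformly from $[-1,1]$, and set
\[
\hat b=\hb(0)+\Delta\xi,\qquad \hb=\hb(\hat b),\qquad
\hat\sigma=\frac{(1+\hat b^2)^{1/2}\,\|h_{\hat b}\|_{\hR}}{|D_{\hat b}|}.
\]

Two quantities govern this estimator. Let $v_b=E\{\|h_b\|_R^2+\|\nabla h(z_b)\|_R^2\}$ and
\[
L_b=\frac{|h_b^\T\mu|}{\|h_b\|_R},\qquad r_b=\frac{v_b^{1/2}}{\|h_b\|_R},
\]
with $L_b=0$ and $r_b=\infty$ if $\|h_b\|_R=0$. For a new individual, $L_b^2=n\cor^2(h_b^\T G,X)$, so $L_b$ is the strength of the fitted score as a single instrument. The ratio $r_b$ measures the roughness of the rule relative to its size.

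\begin{condition}\label{c:main}
The sequence $\Delta$ tends to zero and $r_0/L_0=o_P(\Delta)$. For every nonrandom sequence $b$ with $|b-\beta|\le\Delta$, both $\Delta r_b$ and $r_b/L_b$ are $o_P(1)$.
\end{condition}

\begin{theorem}\label{th:main}
Assume model \eqref{e:model}, Condition~\ref{c:main} and $\delta_2(\hR)=O(1)$. Let $\sigma^2=(1+\beta^2)/L_{\hat b}^2$. Then $\sigma=o_P(1)$ and
\[
\sigma^{-1}(\hb-\beta)\to N(0,1)
\]
in distribution. If $\delta_2(\hR)\to0$, then also $\hat\sigma/\sigma\to1$ in probability.
\end{theorem}

On the scale of $\beta_X$, the variance in Theorem~\ref{th:main} is
\[
\frac{1/n_o+\beta_X^2/n}{\cor^2(h_{\hat b}^\T G,X)} .
\]
This is the variance of the ratio estimator based on a score whose weights were fixed in advance. Since $c_b^2-(1+\beta^2)\to0$ as $b-\beta\to0$, the weights are in effect trained on an exposure GWAS of size $\{1+o(1)\}(n+\beta_X^2n_o)$.

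For rules of bounded roughness, Condition~\ref{c:main} asks only that the fitted score be a strong instrument, and $\Delta$ can be chosen from the data.

\begin{corollary}\label{co:auto}
Suppose $r_b=O_P(1)$ and $L_b\to\infty$ in probability, both for $b=0$ and for every nonrandom sequence with $b-\beta\to0$. Then Condition~\ref{c:main} holds if $\Delta\to0$ slowly enough. Suppose further that $\delta_2(\hR)\to0$ and that $\log L_0/\log\ell\to1$ in probability for some nonrandom $\ell\to\infty$. Then the conclusions of Theorem~\ref{th:main} hold with $\Delta=(\|h_0\|_{\hR}/|D_0|)^{\omega}$, where $\omega$ is drawn uniformly from $[1/3,2/3]$.
\end{corollary}

\begin{remark}\label{r:clump}
Consider $K$ independent LD blocks of bounded size, with bounded $\mu_j$. Let $a$ act block by block, with $\|a_k(z_k)\|\le C(1+\|z_k\|)$, as clumping and thresholding do. Smooth it with $W=\epsilon I$ for a fixed $\epsilon$. Then $v_b=O(K)$, and both $\|h_b\|_R^2$ and $h_b^\T\mu$ have variance $O(K)$. Hence the hypotheses of Corollary~\ref{co:auto} on $r_b$ and $L_b$ hold whenever $E\|h_b\|_R^2\ge cK$ and $|Eh_b^\T\mu|/\sqrt K\to\infty$.
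\end{remark}

\subsection{Comparison with DEEM}\label{s:deem}
Consider an affine rule $h(z)=Az+a_0$, where $A$ is positive semidefinite and $a_0^\T\mu\ge0$. With $c_\beta=(1+\beta^2)^{1/2}$, put
\[
Q=\|c_\beta A\mu+a_0\|_R^2+\|A\|_R^2,\qquad
\sigma_*^2=\frac{c_\beta^2\,Q}{(c_\beta\,\mu^\T A\mu+a_0^\T\mu)^2}.
\]
Let $\widetilde\gamma$ be the supplemental estimate of WZL, $V_*$ their limiting working matrix, and $w=(w_1,w_2)^\T$ nonnegative ensemble weights. On the selected SNPs take
\[
A=\frac{w_1V_*^{-1}}{c_\beta\,\mu^\T V_*^{-1}\mu},\qquad
a_0=\frac{w_2V_*^{-1}\widetilde\gamma}{\mu^\T V_*^{-1}\widetilde\gamma}.
\]
In model \eqref{e:model}, their decorrelated estimate of $\mu$ is $z_\beta/c_\beta$. Thus $h_\beta^\T(y-\beta x)$ is the leading term in their expansion of DEEM. Its variance $\sigma_*^2$ is the variance $w^\T\Psi w$ of their Theorem 1, expressed on the scale of $\beta$.

\begin{proposition}\label{pr:deem}
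For an affine rule as above, suppose $\sigma_*\to0$, $\delta_2(\hR)\to0$ and $\|A\mu\|_R^2=O(Q)$.

(i) All hypotheses of Corollary~\ref{co:auto} hold, and $\hat\sigma=O_P(\sigma_*)$.

(ii) If also $\|R^{1/2}AR^{1/2}\|^2=o(Q)$, then $\hat\sigma/\sigma_*\to1$ in probability.

(iii) Let the set of SNPs be fixed in advance, let the exposure sample have size $n_e$, and let $\widetilde\gamma\sim N(\gamma,R/n_s)$, where $n_e\asymp n_s\asymp n_o$. Form $x$ from the pooled sample of size $n=n_e+n_s$, and take $A=V_*^{-1}$ and $a_0=0$. Under the hypothesis of (ii), the ratio of $\sigma_*^2$ to the asymptotic variance of DEEM with any bounded weights is at most
\[
\frac{1/n_o+\beta_X^2/(n_e+n_s)}{1/n_o+\beta_X^2/n_e}+o_P(1).
\]
\end{proposition}

The requirement $\|A\mu\|_R^2=O(Q)$ excludes cancellation between the two parts of the rule. It is automatic if $a_0=0$, and it holds for the DEEM weights if $\Psi$ has a bounded condition number.

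Suppose, as WZL do, that $\|R\|$ is bounded and that the working matrix $V$ of the $q$ selected SNPs is well conditioned. For $A=V^{-1}$ and $a_0=0$ we get $\sigma_*^2=O\{(\|\mu\|^2+q)/\|\mu\|^4\}$. In the block model of Lemma~\ref{l:panel}(ii), restrictions (b) and (c) are therefore replaced by
\[
n\|\gamma\|^2/\sqrt q\to\infty\qquad\text{and}\qquad m/d_{\max}\to\infty .
\]
The first cannot be weakened without structure on $\gamma$ (Mikusheva and Sun, 2022). The matrix $V$ may be computed from the auxiliary part of the panel and need not converge.

\section{Extensions}\label{s:ext}
\subsection{Direct Effects with Unequal Distributions}\label{s:p}
We now replace \eqref{e:model} by
\begin{equation}\label{e:modelp}
x=\mu+\varepsilon,\qquad y=\beta\mu+\rho\,\varepsilon+e,\qquad\varepsilon\sim N(0,R).
\end{equation}
The bounded scalar $\rho$ describes sample overlap and is zero for two samples. The vector $e$ collects the direct effects and the rest of the sampling error of $y$. Divide the SNPs into $K$ consecutive blocks, indexed by $k$. A sequence is called 1-dependent if, for each $k$, its terms up to $k$ are independent of its terms from $k+2$ on.

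\begin{assumption}\label{a:p}
The sequences $(\varepsilon_k)$, $(e_k)$ and $(\hR_k)$ are mutually independent, and each is 1-dependent. Moreover, $Ee_k=0$, $E\hR_k=R_k$ and $\max_k\delta_4(\hR_k)=O(1)$.
\end{assumption}

This allows LD between adjacent blocks. The distributions of the $e_k$ are unknown and may all differ. In particular, $y$ need not be normal or have covariance proportional to $R$. Under Lemma~\ref{l:panel}(ii), the last requirement holds if $d_{\max}=O(m)$. For blocks of bounded size, any $m\ge2$ will do.

We train the weights on $x$ alone, with a rule $h_k=h_k(x_k)$ for each block. In this section subscripts refer to blocks. Put
\[
t_k=\tr\{\hR_k\nabla h_k(x_k)\},\qquad D_k=h_k^\T x_k-t_k,\qquad
\psi_k(\beta,\rho)=h_k^\T y_k-\beta D_k-\rho\,t_k .
\]
For known $\rho$, let $\hb_{\rm p}$ solve $\sum_k\psi_k(\beta,\rho)=0$. When $\rho=0$ this is \eqref{e:ee} with $b=0$. For independent SNPs and linear weights it is the estimator of Ye, Shao and Kang (2021). With $\hat\psi_k=\psi_k(\hb_{\rm p},\rho)$, define
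\begin{equation}\label{e:sep}
\hat\sigma_{\rm p}^2=\sum_{|k-l|\le1}\hat\psi_k\hat\psi_l\Big/\Big(\sum_kD_k\Big)^2 .
\end{equation}
Write $\psi_k$ for the score at the true parameters, and let
\[
\lambda=\sum_kEh_k^\T\mu_k,\quad S^2=\var\Big(\sum_k\psi_k\Big),\quad
M_k=(h_k^\T e_k)^2+\|h_k\|_{R_k}^2+\|\nabla h_k\|_{R_k}^2 .
\]

\begin{condition}\label{c:p}
(i) $\sum_kE\{(h_k^\T\mu_k)^2+M_k\}=o(\lambda^2)$. (ii) $\sum_kEM_k^2=o(S^4)$. (iii) $\sum_kE\psi_k^2=O(S^2)$.
\end{condition}

Parts (i) and (ii) say that the total signal exceeds the noise and that no block dominates. Part (iii) is automatic for independent blocks. In the setting of Remark~\ref{r:clump}, with bounded $E\|e_k\|^4$, the condition holds if $S^2\ge cK$ and $|\lambda|/\sqrt K\to\infty$.

\begin{theorem}\label{th:p}
Assume model \eqref{e:modelp}, Assumption~\ref{a:p} and Condition~\ref{c:p}. Then $S/|\lambda|\to0$, $\hat\sigma_{\rm p}|\lambda|/S\to1$ in probability, and
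\[
\hat\sigma_{\rm p}^{-1}(\hb_{\rm p}-\beta)\to N(0,1)
\]
in distribution.
\end{theorem}

\begin{remark}
The debiased EE of DEEM can fail under Assumption~\ref{a:p}, even with known LD and $V=R$. Take $\beta=1$ and $\rho=0$. Let half of the SNPs be isolated, with direct effects of variance $4$ on the $z$-score scale. Let the others form independent pairs with squared correlation $1/2$ and no direct effects. The moment equation of WZL for the common variance gives $\tau=2$. Their diagonal matrix $D_{\rm p}$ has entries $1$ and $1/2$ in the two groups, so their decorrelation matrix has entries $-1/4$ and $-1/3$. At the true $\beta$, their estimating function then has mean
\[
-d+\frac d2\Big(\frac64+\frac23\Big)=\frac d{12}.
\]
This is as large as the signal when $\|\mu\|^2\asymp d$.
\end{remark}

\subsection{One-sample MR with Unknown Overlap}\label{s:os}
If $\rho$ is unknown, we add the EE of the identity rule $h_k=x_k$, whose quantities carry the superscript ``id''. Solving the two equations gives
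\[
\hb_{\rm os}=\frac{\sum_k(h_k-\hat\theta x_k)^\T y_k}{\sum_k(h_k-\hat\theta x_k)^\T x_k},\qquad
\hat\rho=\hb_{\rm os}+\frac{x^\T(y-\hb_{\rm os}x)}{\sum_k\tr\hR_k},\qquad
\hat\theta=\frac{\sum_kt_k}{\sum_k\tr\hR_k}.
\]
Let $\hat\sigma_{\rm os}^2$ be \eqref{e:sep} for the rule $h_k-\hat\theta x_k$, evaluated at $(\hb_{\rm os},\hat\rho)$ with $\hat\theta$ treated as a constant. Put $\theta=\sum_kEt_k/d$.

\begin{condition}\label{c:os}
The rule $h_k-\theta x_k$ satisfies Condition~\ref{c:p}. With $\lambda$, $S$ and $M_k$ computed for this rule, $\sum_kEM_k=O(S^2)$ and
\[
d_{\max}\Big(\sum_kEM_k^{\id}+\|\mu\|^4S^2/\lambda^2\Big)=o(d^2).
\]
\end{condition}

The displayed requirement is automatic if the block sizes and the variances of $e$ are bounded and $\|\mu\|^2=O(d)$.

\begin{theorem}\label{th:os}
Assume model \eqref{e:modelp}, Assumption~\ref{a:p} and Condition~\ref{c:os}. Then $\hat\sigma_{\rm os}|\lambda|/S\to1$ in probability and $\hat\sigma_{\rm os}^{-1}(\hb_{\rm os}-\beta)\to N(0,1)$ in distribution.
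\end{theorem}

The main requirement is that signal remains after $\theta x_k$ is subtracted. Weights computed from a supplemental sample have $\theta=0$, so they lose nothing. Without such a sample, signal can remain because LD varies across SNPs, as in LD score regression (Bulik-Sullivan et al., 2015), or because the SNP effects are not normal. The next theorem makes this exact for i.i.d.\ blocks.

\subsection{Efficiency of the Ensemble}\label{s:eff}
Let the blocks in \eqref{e:modelp} be i.i.d.\ of fixed size $p$, with a nonsingular LD matrix $R_0$. Let $e_k=\alpha_k+\varepsilon_k'$, where $\alpha_k$ is the contribution of the direct effects and $\varepsilon_k'\sim N(0,R_0)$. The pair $(\mu_k,\alpha_k)$ is now random, and $(\mu_k,\alpha_k)$, $\varepsilon_k$ and $\varepsilon'_k$ are independent. The density $f$ of the pair is unknown and is restricted only by $E(\alpha_k\mid\mu_k)=0$. We assume that the true $f$ is positive and continuous, with finite second moments.

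Let $\cI$ be the efficient information for $\beta$ in one block when $R_0$ is known. The nuisance directions are the smooth compactly supported perturbations of $f$ that stay in the model, and also $\rho$ if it is unknown. By the convolution theorem (van der Vaart, 1998, Theorem 25.20 and Lemma 25.25), no regular estimator has asymptotic variance below $1/(K\cI)$.

Fix $W$ and a linearly independent sequence of bounded maps in $L^2(\mathbb R^p;\mathbb R^p)$ whose span is dense. Let $h^{(1)},h^{(2)},\dots$ be their smoothed versions \eqref{e:smooth}. Let $\hb_J$ combine the EEs of the first $J$ rules by the two-step generalized method of moments (GMM; Hansen, 1982). Dropping the block index, write
\[
\psi_h=h(x)^\T(y-\beta x)+(\beta-\rho)\tr\{R_0\nabla h(x)\}.
\]

\begin{theorem}\label{th:eff}
(i) $\cI=\sup_h\{Eh(x)^\T\mu\}^2/E\psi_h^2$. The supremum is over nonzero finite combinations of the $h^{(j)}$, subject to $E\tr\{R_0\nabla h(x)\}=0$ if $\rho$ is unknown.

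(ii) If $\rho$ is known, then $\cI>0$. If $\rho$ is unknown, then $\cI=0$ if and only if $\mu\sim N(0,cR_0)$ for some $c>0$.

(iii) Suppose $\cI>0$, the panel satisfies Assumption~\ref{a:p}, and $\max_k\delta_2(\hR_k)\to0$, however slowly. For each sufficiently large fixed $J$, $\sqrt K(\hb_J-\beta)\to N(0,V_J)$ in distribution as $K\to\infty$. Moreover, $V_J$ decreases to $1/\cI$ as $J\to\infty$.
\end{theorem}

The ensemble uses no knowledge of $f$. In this model, then, smoothing, estimating the LD and leaving $y$ out of the weights cost nothing in the limit. The exceptional role of the normal law goes back to Reiers{\o}l (1950). Related efficiency calculations for errors in variables appear in Bickel and Ritov (1987) and Garcia and Ma (2017). Approaching a bound by adding moments follows Chamberlain (1987).

\section{Discussions}\label{s:disc}
The trace-corrected EE removes the winner's curse for correlated SNPs without a supplemental sample, and its demands on the reference panel do not grow with the number of LD blocks.

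The results have several limits. They assume exactly normal exposure statistics on a known scale and a panel from the study population. Theorem~\ref{th:main} also needs normal outcome statistics with proportional covariance, and its estimator is randomized. Section~\ref{s:ext} needs local LD, blockwise rules and no dominant block, and it does not cover directional or correlated pleiotropy. When the direct effects really are i.i.d., DEEM can exploit that fact, and we do not claim that $\hb_{\rm p}$ has the smaller variance. Efficiency is proved only for i.i.d.\ blocks. Finally, we treat the expectations in \eqref{e:smooth} as exact and have not studied finite-sample performance.

\appendix
\renewcommand{\thesection}{A\arabic{section}}
\section*{Appendix}

\section{Notation and Tools}
Constants $c$ and $C$ may change from line to line, and $\|\cdot\|$ is the Euclidean or spectral norm. If $\delta_2(\hR)<\infty$, the range of $\hR$ lies in that of $R$ almost surely. Hence only derivatives of $h$ along the range of $R$ are used, and these exist almost surely. We use three facts.

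\paragraph{Moments of Stein's identity.} Let $Z$ be a standard normal vector, let $g$ be a weight rule, and put $F=Z^\T g(Z)-\dv g(Z)$. Then $EF=0$ and
\begin{equation}\label{e:stein}
EF^2=E\|g\|^2+E\tr\{(\nabla g)^2\},\qquad EF^4\le C\,E(\|g\|^4+\|\nabla g\|_{\rm F}^4).
\end{equation}
For the identity see Stein (1981) and Bellec and Zhang (2021). The inequality is Meyer's bound for the divergence operator (Nualart, 2006, Section 1.5). Its constant does not depend on the dimension.

\paragraph{A central limit theorem.} Consider a triangular array of centered variables with 1-dependent rows. Suppose that each row sum has variance one, that the sums of the individual variances are bounded, and that the Lindeberg condition holds. Then the row sums tend to $N(0,1)$ (Orey, 1958).

\paragraph{Normal vectors.} If $U$ is a nonzero normal vector with any mean and covariance $\Sigma$, then for $u>0$,
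\begin{equation}\label{e:ball}
P(\|U\|^2\le uE\|U\|^2)\le2\sqrt u,\qquad \var\|U\|^2\le4\|\Sigma\|\,E\|U\|^2 .
\end{equation}
For the first bound, diagonalizing $\Sigma$ gives $E\exp(-t\|U\|^2)\le(1+2tE\|U\|^2)^{-1/2}$. Now apply Markov's inequality with $t=1/(2uE\|U\|^2)$. The second bound follows from $\var\|U\|^2=2\tr\Sigma^2+4(EU)^\T\Sigma\,EU$.

\section{Proofs}
\subsection{Proofs of the Results in Sections \ref{s:setup} and \ref{s:ee}}
\begin{proof}[Proof of Lemma~\ref{l:panel}]
Replacing $A$ by its symmetric part preserves the trace and does not increase $\|A\|_R$. Diagonalizing $R^{1/2}AR^{1/2}$ then gives
\[
\tr\{(\hR-R)A\}=\sum_i\kappa_i(\hat s_i^2-1),\qquad\sum_i\kappa_i^2=\|A\|_R^2 .
\]
Here the $\hat s_i^2$ are the sample variances of uncorrelated linear combinations of $G$ with unit variance. In case (i) they are independent with variance $2/(m-1)$, which proves the claim.

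In case (ii), apply this representation to one block. The Marcinkiewicz--Zygmund inequality bounds the $L^4$ norm of each $\hat s_i^2-1$ by $Cm^{-1/2}$. Also $\sum_i|\kappa_i|\le d_{\max}^{1/2}\|A\|_{R_k}$, so the triangle inequality gives the bound on $\delta_4$. For independent blocks the variances add, and the diagonal blocks of $A$ satisfy $\sum_k\|A_{kk}\|_{R_k}^2\le\|A\|_R^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stein}]
Write $z=Ez+R^{1/2}Z_0$ with $Z_0$ standard normal, and put $g(Z_0)=R^{1/2}h(z)$. Then $\nabla g=R^{1/2}(\nabla h)R^{1/2}$ and
\[
\zeta=\{Z_0^\T g-\dv g\}-\tr\{(\hR-R)\nabla h(z)\}.
\]
Apply \eqref{e:stein} to the first term. Given $z$, the second term has $L^p$ norm at most $\delta_p(\hR)\|\nabla h(z)\|_R$, and it has mean zero if $\hR$ is unbiased. This proves the claims about $\zeta$.

For the rule \eqref{e:smooth}, the constant $1$ and the coordinates of $W^{-1/2}Z$ are orthonormal. Bessel's inequality gives
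\[
\|h(z)\|_R^2+\|R^{1/2}\nabla h(z)W^{1/2}\|_{\rm F}^2\le E\{\|a(z+Z)\|_R^2\mid z\}.
\]
Since $W\succeq\epsilon R$, the left side is at least $\epsilon H$.
\end{proof}

\subsection{Proofs of the Results in Section \ref{s:an}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: a fixed trial value.} Let $b$ be nonrandom and put $u_b=(y-bx)/\sqrt{1+b^2}$. This vector has covariance $R$ and is uncorrelated with $z_b$, hence independent of it. Therefore
\[
h_b^\T(u_b-Eu_b)=\|h_b\|_R\,\eta_b,
\]
where $\eta_b$ is standard normal and independent of $z_b$. Let $\zeta_b=h_b^\T(z_b-Ez_b)-t_b$. By Proposition~\ref{pr:stein} and the definition of $v_b$, both $\zeta_b$ and $\|h_b\|_R\eta_b$ are $O_P(v_b^{1/2})$. We have
\[
x=\frac{z_b-bu_b}{\sqrt{1+b^2}},\qquad
y-\beta x=\frac{(1+b\beta)u_b+(b-\beta)z_b}{\sqrt{1+b^2}},
\]
and $y-\beta x$ has mean zero. It follows that
\begin{align}
D_b&=h_b^\T\mu+\frac{\zeta_b-b\|h_b\|_R\eta_b}{\sqrt{1+b^2}}=h_b^\T\mu+O_P(v_b^{1/2}),\label{e:den}\\
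D_b\{\hb(b)-\beta\}&=c_b\|h_b\|_R\,\eta_b+\frac{b-\beta}{\sqrt{1+b^2}}\,\zeta_b .\label{e:num}
\end{align}
Note that $v_b^{1/2}/|h_b^\T\mu|=r_b/L_b$. Taking $b=0$ and using Condition~\ref{c:main} gives $\hb(0)-\beta=o_P(\Delta)$.

\emph{Step 2: removing the dependence of $\hat b$ on the data.} Put $b^*=\beta+\Delta\xi$. Given $(x,y,\hR)$, the total variation distance between the laws of $\hat b$ and $b^*$ is
\[
\min\{1,|\hb(0)-\beta|/(2\Delta)\}.
\]
Its expectation tends to zero. So the laws of $(x,y,\hR,\hat b)$ and $(x,y,\hR,b^*)$ differ by $o(1)$ in total variation. Every quantity in the theorem is a function of these four arguments, and $b^*$ is independent of the first three. It therefore suffices to prove the conclusions with $\hat b$ replaced by an arbitrary nonrandom sequence $b$ satisfying $|b-\beta|\le\Delta$.

\emph{Step 3: the limit.} For such a sequence, \eqref{e:den} gives $D_b/h_b^\T\mu\to1$ in probability. Also $c_b/c_\beta\to1$, and $(b-\beta)\zeta_b/\|h_b\|_R=O_P(\Delta r_b)=o_P(1)$. By \eqref{e:num},
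\[
\frac{L_b}{c_\beta}\{\hb(b)-\beta\}={\rm sign}(h_b^\T\mu)\,\eta_b+o_P(1).
\]
The sign is a function of $z_b$ and is nonzero with probability tending to one. Hence the limit is $N(0,1)$. Markov's inequality gives $1/r_b=O_P(1)$, so $1/L_b=o_P(1)$.

Finally, apply the definition of $\delta_2$ to $A=h_bh_b^\T$, given $z_b$. This yields
\[
\|h_b\|_{\hR}^2/\|h_b\|_R^2=1+O_P\{\delta_2(\hR)\}.
\]
Together with \eqref{e:den}, it proves the claim about $\hat\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:auto}]
Since $r_0/L_0=o_P(1)$, it is $o_P(\Delta)$ if $\Delta\to0$ slowly enough. The rest of Condition~\ref{c:main} is immediate.

For the second claim, put $\hat L=|D_0|/\|h_0\|_{\hR}$. The preceding proof shows that $\hat L/L_0\to1$, so $\log\hat L/\log\ell\to1$ in probability. Given the data, $-\log\Delta$ is uniform on $[\frac13\log\hat L,\frac23\log\hat L]$. This law is within $o_P(1)$ in total variation of the law of $\omega\log\ell$. As in Step 2, we may therefore replace $\Delta$ by an arbitrary nonrandom sequence in $[\ell^{-2/3},\ell^{-1/3}]$. Each such sequence satisfies Condition~\ref{c:main}, because $L_0=\ell^{1+o_P(1)}$.
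\end{proof}

\subsection{Proofs of the Results in Section \ref{s:deem}}
\begin{proof}[Proof of Proposition~\ref{pr:deem}]
(i) Let $b=0$ or $b-\beta\to0$, so that $c_b\asymp1$. Both $R^{1/2}h_b$ and $h_b^\T\mu$ are normal. By \eqref{e:ball} and Markov's inequality, the squared norm of each has the exact order of its mean, in probability. We have
\[
E\|h_b\|_R^2=\|c_bA\mu+a_0\|_R^2+\|A\|_R^2=O(Q),\qquad v_b\le2E\|h_b\|_R^2 .
\]
Thus $r_b=O_P(1)$. Moreover, $L_b$ has the exact order of $\ell_b=\{E(h_b^\T\mu)^2/E\|h_b\|_R^2\}^{1/2}$. Both terms of $Eh_b^\T\mu=c_b\mu^\T A\mu+a_0^\T\mu$ are nonnegative, so $\ell_b\ge c/\sigma_*\to\infty$. This proves (i), with $\ell=\ell_0$.

(ii) Let $b-\beta\to0$. Then $Eh_b^\T\mu/Eh_\beta^\T\mu\to1$ and $E\|h_b\|_R^2/Q\to1$. The variance of $h_b^\T\mu$ is $\|A\mu\|_R^2=O(Q)$, which is negligible relative to its squared mean. By \eqref{e:ball}, $\var\|h_b\|_R^2=o(Q^2)$. Hence $c_\beta/(L_b\sigma_*)\to1$ in probability. The total variation arguments above transfer this to $\hat b$.

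(iii) Put $N=n_e+n_s+\beta_X^2n_o$, $g=\|A\gamma\|_R^2$ and $\nu=\gamma^\T A\gamma$, so that $Q=Ng+\|A\|_R^2$. On the scale of $\beta_X$, our variance is
\[
\frac n{n_o}\sigma_*^2=\Big(\frac1{n_o}+\frac{\beta_X^2}{n_e+n_s}\Big)\frac Q{N\nu^2}.
\]
The decorrelated estimate of $\gamma$ in DEEM has covariance $R/(N-n_s)$ and is independent of the residual. Therefore
\[
w^\T\Psi w=\Big(\frac1{n_o}+\frac{\beta_X^2}{n_e}\Big)
\bigg\{\Big\|\frac{w_1A\gamma}\nu+\frac{w_2A\widetilde\gamma}{\gamma^\T A\widetilde\gamma}\Big\|_R^2+\frac{w_1^2\|A\|_R^2}{(N-n_s)\nu^2}\bigg\}.
\]
Chebyshev's inequality, \eqref{e:ball} and the hypotheses give
\[
\gamma^\T A\widetilde\gamma=\nu\{1+o_P(1)\},\qquad
\gamma^\T ARA\widetilde\gamma=g+o_P(Q/N),
\]
and $\|A\widetilde\gamma\|_R^2=g+\|A\|_R^2/n_s+o_P(Q/N)$. Since $w_1+w_2=1$, the term in braces equals
\[
\nu^{-2}\Big\{g+\Big(\frac{w_1^2}{N-n_s}+\frac{w_2^2}{n_s}\Big)\|A\|_R^2+o_P(Q/N)\Big\}.
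\]
By the Cauchy--Schwarz inequality, the coefficient of $\|A\|_R^2$ is at least $1/N$. So this expression is at least $\{1-o_P(1)\}Q/(N\nu^2)$.
\end{proof}

\subsection{Proofs of the Results in Sections \ref{s:p} and \ref{s:os}}
We write $\psi$, $D$ and $t$ for the vectors with entries $\psi_k$, $D_k$ and $t_k$. For 1-dependent variables, the variance of a sum is at most three times the sum of the variances.

\begin{proof}[Proof of Theorem~\ref{th:p}]
Let $\zeta_k=h_k^\T\varepsilon_k-t_k$. Then
\[
\psi_k=h_k^\T e_k+(\rho-\beta)\zeta_k,\qquad D_k=h_k^\T\mu_k+\zeta_k,
\]
and both sequences are 1-dependent. Proposition~\ref{pr:stein}, applied to block $k$, gives
\[
E\zeta_k=E\psi_k=0,\qquad E\zeta_k^2+E\psi_k^2\le CEM_k,\qquad E\psi_k^4\le CEM_k^2 .
\]
By Condition~\ref{c:p}(i), $S^2=o(\lambda^2)$ and $\sum_kED_k^2=o(\lambda^2)$. Hence
\begin{equation}\label{e:D}
\sum_kD_k=\lambda\{1+o_P(1)\},\qquad\|D\|=o_P(|\lambda|).
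\end{equation}
Condition~\ref{c:p}(ii) implies the Lindeberg condition. With part (iii), Orey's theorem gives $\sum_k\psi_k/S\to N(0,1)$. Since $\hb_{\rm p}-\beta=\sum_k\psi_k/\sum_kD_k$, we obtain $\lambda(\hb_{\rm p}-\beta)/S\to N(0,1)$.

The sum $\sum_{|k-l|\le1}\psi_k\psi_l$ has mean $S^2$ and variance at most $C\sum_kE\psi_k^4=o(S^4)$. Replacing $\psi$ by $\hat\psi$ changes it by at most $3\|\hat\psi-\psi\|(\|\hat\psi\|+\|\psi\|)$. Here $\|\psi\|=O_P(S)$, and $\|\hat\psi-\psi\|=|\hb_{\rm p}-\beta|\,\|D\|=o_P(S)$. So the numerator of \eqref{e:sep} is $S^2\{1+o_P(1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:os}]
In this proof $\psi$, $D$ and $t$ refer to the rule $h_k-\theta x_k$, to which the preceding proof applies. Put $M^{\id}=\sum_kEM_k^{\id}$. For $u\in\mathbb R^K$ write $[u]=|\sum_ku_k|+\|u\|$.

For either rule, the Cauchy--Schwarz inequality and the bound on $\delta_4$ give $Et_k^2\le Cd_{\max}EM_k$. Since $\tr R=d$, the choice of $\theta$ gives $\sum_kEt_k=0$. Also $ED_k^{\id}=\|\mu_k\|^2$, and $D_k^{\id}$, $\psi_k^{\id}$ and $t_k^{\id}=\tr\hR_k$ have variances at most $CEM_k^{\id}$. Consequently
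\begin{gather*}
[t]=O_P(d_{\max}^{1/2}S),\qquad [\psi^{\id}]=O_P(\sqrt{M^{\id}}),\qquad
[D^{\id}]=O_P(\|\mu\|^2+\sqrt{M^{\id}}),\\
\|t^{\id}\|=O_P(\sqrt{d_{\max}M^{\id}}),\qquad \sum_kt_k^{\id}=d\{1+o_P(1)\}.
\end{gather*}
In particular, $\hat\theta-\theta=\sum_kt_k/\sum_kt_k^{\id}=O_P(d_{\max}^{1/2}S/d)$.

Let primes denote the quantities of the rule $h_k-\hat\theta x_k$. Then $\psi'=\psi-(\hat\theta-\theta)\psi^{\id}$, and likewise for $D'$ and $t'$. The bounds above and Condition~\ref{c:os} give
\[
[\psi'-\psi]=o_P(S),\qquad[D'-D]=o_P(|\lambda|),\qquad\|t'\|=O_P(d_{\max}^{1/2}S).
\]
Because $\sum_kt_k'=0$, we have $\hb_{\rm os}-\beta=\sum_k\psi_k'/\sum_kD_k'$. By \eqref{e:D}, $\lambda(\hb_{\rm os}-\beta)/S\to N(0,1)$. Using Condition~\ref{c:os} again,
\[
\hat\rho-\rho=\frac{\sum_k\psi_k^{\id}-(\hb_{\rm os}-\beta)\sum_kD_k^{\id}}{\sum_kt_k^{\id}}=o_P(d_{\max}^{-1/2}).
\]
The estimated scores are $\hat\psi=\psi'-(\hb_{\rm os}-\beta)D'-(\hat\rho-\rho)t'$. Thus $\|\hat\psi-\psi\|=o_P(S)$, and the last paragraph of the preceding proof applies.
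\end{proof}

\subsection{Proofs of the Results in Section \ref{s:eff}}
\begin{proof}[Proof of Theorem~\ref{th:eff}]
We work with one block.

\emph{Step 1: scores.} The nuisance paths are $f+u\phi$ for small $u$. Here $\phi$ is smooth with compact support, $\int\phi=0$, and $\int\alpha\,\phi(\mu,\alpha)\,d\alpha=0$ for every $\mu$. If $(\mu,\alpha)$ were observed, the scores for $u$, $\beta$ and $\rho$ would be
\[
\phi/f,\qquad\mu^\T R_0^{-1}\varepsilon',\qquad\varepsilon^\T R_0^{-1}\varepsilon' .
\]
The observed scores $S_\phi$, $S_\beta$ and $S_\rho$ are their conditional expectations given $(x,y)$ (van der Vaart, 1998, Section 25.5.2). For $h$ in the span of the $h^{(j)}$,
\begin{equation}\label{e:inner}
E\psi_hS_\beta=Eh^\T\mu,\qquad E\psi_hS_\rho=Eh^\T\varepsilon=E\tr(R_0\nabla h).
\end{equation}
Also $E(\psi_h\mid\mu,\alpha)=E(h\mid\mu)^\T\alpha$, so $\psi_h$ is orthogonal to the constants and to every $S_\phi$. Steps 2 and 3 prove the converse: every centered, square integrable $\psi(x,y)$ that is orthogonal to all $S_\phi$ is an $L^2$ limit of such $\psi_h$.

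\emph{Step 2: the form of $\psi$.} Put $y'=y-\rho x$ and $\beta'=\beta-\rho$. Given $(\mu,\alpha)$, the vectors $x$ and $y'$ are independent normals with means $\mu$ and $\beta'\mu+\alpha$ and covariance $R_0$. This is a full exponential family. The set of parameters under which $\psi$ is integrable is convex, and it has full Lebesgue measure because $f>0$. So $F(\mu,\alpha)=E(\psi\mid\mu,\alpha)$ is finite and smooth everywhere.

Orthogonality means that $\int F\phi=0$ for all admissible $\phi$. The choices $\phi=\partial_{\alpha_i}\partial_{\alpha_j}\phi_0$ show that $F=F_0(\mu)+F_1(\mu)^\T\alpha$. The choices $\phi=\{\partial_i\phi_1(\mu)\}\phi_2(\alpha)$ with $\phi_2$ even show that $F_0$ is constant. Since $E\psi=0$, we get $F_0=0$.

A second difference of $\psi$ in $y'$ therefore has mean zero under every $(\mu,\alpha)$. By completeness it vanishes almost everywhere. Hence
\[
\psi=h(x)^\T y'+g(x)
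\]
almost everywhere, for some functions $h$ and $g$. These are integrable under every $N(\mu,R_0)$. They are locally square integrable, because $(x,y')$ has a positive continuous density. Conditioning on $(x,\mu,\alpha)$ shows that $E\|h(x)\|_{R_0}^2\le E\psi^2<\infty$.

Let $\varphi$ be the $N(0,R_0)$ density. The identity $F(R_0s,0)=0$ reads
\[
\int\{\beta's^\T R_0h(x)+g(x)\}\,\varphi(x)\exp(s^\T x)\,dx=0,\qquad s\in\mathbb R^p .
\]
It extends analytically to imaginary $s$. By uniqueness of Fourier transforms, $g\varphi=\beta'\dv(R_0h\varphi)$ in the sense of distributions. Equivalently, $g+\beta'h^\T x=\beta'\dv(R_0h)$. So $\beta'\dv(R_0h)$ is locally square integrable, and
\[
\psi=h^\T(y-\beta x)+\beta'\dv(R_0h).
\]
Since $\dv(R_0h)=\tr(R_0\nabla h)$ for smooth $h$, this is $\psi_h$ with a weak divergence.

\emph{Step 3: approximation.} Let $\chi$ be smooth with compact support and equal to one near the origin, and put $\chi_j(x)=\chi(x/j)$. Then
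\[
\psi_{\chi_jh}=\chi_j\psi+\beta'(\nabla\chi_j)^\T R_0h\to\psi\quad\text{in }L^2 .
\]
We may thus assume that $h$ has compact support. Now $y-\beta x=\alpha+\varepsilon'-\beta'\varepsilon$, the function $(1+\|u\|^2)\varphi(u)$ is bounded, and $E\|\alpha\|^2<\infty$. Therefore every map $\tilde h$ satisfies
\begin{equation}\label{e:norm}
E\psi_{\tilde h}^2\le C\int\big[\|\tilde h\|^2+\{\beta'\dv(R_0\tilde h)\}^2\big]\,dx .
\end{equation}
Mollification approximates $h$, in the norm on the right, by maps in the Sobolev space $H^1$. Convolution with the $N(0,W)$ density is continuous from $L^2$ to $H^1$. Its range is dense in $H^1$, since it contains all $L^2$ maps with compactly supported Fourier transform. So the span of the $h^{(j)}$ is dense in $H^1$. By \eqref{e:norm}, this proves the converse stated in Step 1.

\emph{Step 4: proof of (i).} The efficient information is the supremum of $(E\psi S_\beta)^2/E\psi^2$ over centered $\psi$ orthogonal to all nuisance scores. For known $\rho$, part (i) follows from Steps 1--3 and \eqref{e:inner}. For unknown $\rho$ we add the constraint $E\psi S_\rho=0$. The intersection of a dense subspace with the kernel of a continuous linear functional is dense in that kernel, so (i) follows again.

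\emph{Step 5: proof of (ii).} Let $\pi$ be the density of $x$. It is bounded, so both functionals in \eqref{e:inner} are continuous on $L^2(dx)$. By (i), $\cI=0$ exactly when
\[
E(\mu\mid x)=c\,E(\varepsilon\mid x)
\]
for some $c$, where $c=0$ if $\rho$ is known. Differentiating $\pi$ gives $E(\varepsilon\mid x)=-R_0\nabla\log\pi(x)$. Since $x=\mu+\varepsilon$, the displayed equation is equivalent to $-(1+c)R_0\nabla\log\pi(x)=x$. This says that $x\sim N\{0,(1+c)R_0\}$, that is, $\mu\sim N(0,cR_0)$. As $\mu$ has a density, $c$ must be positive.

\emph{Step 6: proof of (iii).} Each $h^{(j)}$ is bounded and has a bounded Jacobian. Replacing $R_0$ by $\hR_k$ adds to the traces centered 1-dependent terms whose variances tend to zero uniformly. This changes the normalized sums of scores and the sample moments by $o_P(1)$. Hence $\hb_J$ has the limit law of the linear GMM estimator for i.i.d.\ data.

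The covariance matrix of the $J$ scores is nonsingular, because $E\psi_h^2\ge E\|h\|_{R_0}^2$ and the $h^{(j)}$ are linearly independent. The Jacobian of the moments has full column rank for large $J$, because $\cI>0$ and $E(\varepsilon\mid x)\not\equiv0$. The GMM variance is therefore
\[
V_J=\min\{E\psi_h^2:\ h\in{\rm span}(h^{(1)},\dots,h^{(J)}),\ Eh^\T\mu=1\},
\]
with the additional constraint $E\tr(R_0\nabla h)=0$ if $\rho$ is unknown. By (i), $V_J$ decreases to $1/\cI$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49, 1864--1903.

Bickel, P. J. and Ritov, Y. (1987). Efficient estimation in the errors in variables model. \emph{Ann. Statist.} 15, 513--540.

Bulik-Sullivan, B. et al. (2015). An atlas of genetic correlations across human diseases and traits. \emph{Nat. Genet.} 47, 1236--1241.

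Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.

Forde, A. (2024). \emph{More accurate and unbiased associations in genetic association studies with applications to Mendelian Randomization}. PhD thesis, University of Galway.

Garcia, T. P. and Ma, Y. (2017). Simultaneous treatment of unspecified heteroskedastic model error distribution and mismeasured covariates for restricted moment models. \emph{J. Econometrics} 200, 194--206.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica} 50, 1029--1054.

Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70, 1781--1803.

Liu, X., Su, Y., Zeng, C., Ma, Y., Xu, S., Yin, P. and Wang, P. (2026). Simultaneously accounting for the winner's curse and sample structure in Mendelian randomization: bivariate rerandomized inverse variance weighted estimator. arXiv:2603.06078.

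Ma, X., Wang, J. and Wu, C. (2023). Breaking the winner's curse in Mendelian randomization: rerandomized inverse variance weighted estimator. \emph{Ann. Statist.} 51, 211--232.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89, 2663--2686.

Mo, L. and Zhao, Q. (2026). Identification and inference of bi-directional causal effects in Mendelian randomization without instrument selection. arXiv:2611.18291.

Nakamura, T. (1990). Corrected score function for errors-in-variables models: methodology and application to generalized linear models. \emph{Biometrika} 77, 127--137.

Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

Orey, S. (1958). A central limit theorem for $m$-dependent random variables. \emph{Duke Math. J.} 25, 543--546.

Reiers{\o}l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.

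Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18, 4335--4358.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1135--1151.

Tse, J. (2026). Comparing two-sample IV estimators under weak instruments. arXiv:2611.19690.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wang, R., Zhang, H. and Lin, X. (2024). Debiased estimating equation method for robust and efficient Mendelian randomization using a large number of correlated weak and invalid instruments. arXiv:2408.05386.

Ye, T., Shao, J. and Kang, H. (2021). Debiased inverse-variance weighted estimator in two-sample summary-data Mendelian randomization. \emph{Ann. Statist.} 49, 2079--2100.

Zhao, Q., Chen, Y., Wang, J. and Small, D. S. (2019). Powerful three-sample genome-wide design and robust statistical inference in summary-data Mendelian randomization. \emph{Int. J. Epidemiol.} 48, 1478--1492.

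Zhao, Q., Wang, J., Hemani, G., Bowden, J. and Small, D. S. (2020). Statistical inference in two-sample summary-data Mendelian randomization using robust adjusted profile score. \emph{Ann. Statist.} 48, 1742--1769.
\par\endgroup
\end{document}
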